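\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,a4}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Fr}{\operatorname{Fr}}

\title[Companions and semisimplicity]{Companions on normal surfaces and semisimplicity of Frobenius}
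\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To a smooth hypersurface $Z$ over a finite field of odd characteristic $p$, of degree prime to $p$, we attach a normal surface and a compatible system of pure lisse sheaves on its smooth locus. The $\ell$-adic member of the system extends across the singular point if and only if Frobenius acts semisimply on the $\ell$-adic cohomology of $Z$. Hence Deligne's companions conjecture for normal surfaces implies that the Grothendieck--Serre semisimplicity conjecture for $Z$ is independent of $\ell$. The proof realizes Frobenius as geometric monodromy around a cycle of curves.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $X$ be a connected normal variety over a finite field $\F_q$ of characteristic $p$, and let $\ell\neq p$ be a prime. Deligne's conjecture \cite[Conj.1.2.10]{Del80} predicts that an irreducible lisse $\bar\Q_\ell$-sheaf $\sV$ on $X$ with determinant of finite order behaves as if it came from a family of motives. We are concerned with the following part of it.
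\begin{enumerate}
\item[(C)] For every prime $\ell'\neq p$ and every isomorphism $\iota:\bar\Q_\ell\to\bar\Q_{\ell'}$, there is a lisse $\bar\Q_{\ell'}$-sheaf on $X$ whose Frobenius characteristic polynomials at the closed points are the images under $\iota$ of those of $\sV$.
\end{enumerate}

\medskip

For curves, (C) is due to Lafforgue \cite[Thm.VII.6]{Laf02}, and for smooth varieties to Drinfeld \cite[Thm.1.1]{Dri12}, who relies on \cite{Del12}. Several neighbouring statements are known on all normal varieties: purity, the existence of a number field containing the traces \cite{Del12}, and, by Esnault's note \cite{Esn17}, the finiteness up to twist of the set of $\sV$ with bounded rank and ramification. But (C) is open already for normal surfaces. Zheng proved it for quotient singularities \cite{Zhe19}, and D'Addezio for some further contractions of smooth varieties \cite{DAd20}. The criterion on curves behind Drinfeld's proof fails on normal surfaces \cite[\S6]{Dri12}.

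\medskip

A second open problem is the conjecture of Grothendieck and Serre that Frobenius acts semisimply on the $\ell$-adic cohomology of a smooth projective variety over $\F_q$ (see \cite{Fu01}, \cite{Kah04}). The characteristic polynomial of Frobenius is independent of $\ell$ by \cite{Del74}. To our knowledge it is not known, even for hypersurfaces, that semisimplicity for one $\ell$ implies semisimplicity for another.

\medskip

Statement (C) mentions only characteristic polynomials. We show that on normal surfaces it nevertheless controls Jordan blocks. Put $k=\bar\F_p$, and fix in each $\bar\Q_\ell$ a primitive $p$-th root of unity $\zeta$.

\begin{definition}
A \emph{system} on a smooth variety over a finite field is a family $(\sV_\ell)_{\ell\neq p}$ of pure lisse $\bar\Q_\ell$-sheaves whose Frobenius characteristic polynomials have coefficients in $\Q(\zeta)$ and are independent of $\ell$.
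\end{definition}

Let $x$ be a closed point of a normal surface $X$. The \emph{local monodromy group} at $x$ of a lisse sheaf on $X\setminus\{x\}$ is the image of the fundamental group of the punctured strict henselization at $x$. It is trivial exactly when the sheaf extends to a lisse sheaf on $X$.

\begin{thm}\label{thm:main}
Let $Z\subset\P^{n-1}$ be a smooth hypersurface of degree $d\ge2$ over $\F_q$, with $p\nmid 2d$, and let $r\ge1$. Over a finite extension of $\F_q$ there are a normal surface $X$, smooth outside one point $x$, and a system $(\sV_\ell)$ on $X\setminus\{x\}$, such that the following holds for every $\ell\ne p$.
\begin{enumerate}
\item[(a)] The sheaf $\sV_\ell$ extends to a lisse sheaf on a resolution of $X$, which is geometrically constant on each component of the exceptional curve. Its local monodromy group at $x$ is unipotent.
\item[(b)] The sheaf $\sV_\ell$ extends to a lisse sheaf on $X$ if and only if all Jordan blocks of Frobenius on $H^{n-2}(Z_k,\bar\Q_\ell)$ have size at most $r$.
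\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
Assume {\rm (C)} for normal surfaces in characteristic $p$. Then, for every $Z$ as above, the size of the largest Jordan block of Frobenius on $H^{n-2}(Z_k,\bar\Q_\ell)$ is independent of $\ell\ne p$. In particular, if Frobenius is semisimple for one $\ell$, it is semisimple for all $\ell$.
\end{cor}

We neither prove nor disprove (C). Theorem~\ref{thm:main} is unconditional, and it exhibits a difficulty which any proof of (C) must overcome. A similar link, between independence of $\ell$ for Betti numbers and for homological equivalence, was found by van Dobben de Bruyn \cite{vDdB20}.

\medskip

The reason behind Theorem~\ref{thm:main} is that Frobenius itself occurs as geometric local monodromy. We write $\sL(G)$ for the Artin--Schreier sheaf of a function $G$, formed with the character $1\mapsto\zeta$ of $\F_p$. In the next theorem $p$ is arbitrary.

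\begin{thm}\label{thm:frob}
Let $Q>1$ be a power of $p$, and let
\[G=x_1^{Q+1}+\dots+x_n^{Q+1}+L\in\F_q[x_1,\dots,x_n],\qquad p\cdot\deg L\le Q.\]
Let $F$ be the geometric Frobenius on $H_\ell=H^n(\A^n_k,\sL(G))$. There are an even integer $\nu>0$ and, over a finite extension of $\F_q$, a normal surface $X$, smooth outside one point $x$, with a system $(\sV_\ell)$ on $X\setminus\{x\}$, which have the following property. For every $\ell$, a stalk of $\sV_\ell$ can be identified with $H_\ell^{\oplus Q^n}$ so that the local monodromy group at $x$ is topologically generated by $(q^{-n/2}F)^\nu$.
\end{thm}

To prove it, we pull back a polynomial in $2n$ variables by Frobenius in $n$ linear directions, and we let these directions move. This does not change the cohomology. The special leading form keeps the polynomial, modulo Artin--Schreier equivalence, inside a smooth parameter space on which the cohomology is lisse. The result is a cycle of curves, which we then contract.

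For Theorem~\ref{thm:main} we need a loop which detects whether a given polynomial in Frobenius vanishes. We place many copies of the cone over $Z$ among the singularities of a single polynomial. Frobenius can then be applied to each copy separately, and one more loop averages over the copies. This last step borrows the device of linear combinations of unitaries from quantum computation \cite{CW12}, and it uses the Heisenberg groups of \cite{GV92}.

\section{Proof of Theorem~\ref{thm:frob}}\label{sec:frob}

\subsection{Extending a system}

\begin{lem}\label{lem:ext}
Let $X$ be a connected normal variety over a finite field on which {\rm (C)} holds, and let $(\sV_\ell)$ be a system on a smooth dense open $U\subset X$. If one $\sV_{\ell_0}$ extends to a lisse sheaf on $X$, then all $\sV_\ell$ do. If $X$ is smooth, the extensions form a system.
\end{lem}

\begin{proof}
Choose $\iota:\bar\Q_{\ell_0}\cong\bar\Q_\ell$ with $\iota(\zeta)=\zeta$. The irreducible constituents of $\sV_{\ell_0}$ on $X$ are twists of sheaves with determinant of finite order \cite[1.3.4, 1.3.14]{Del80}. So (C) gives a semisimple lisse Weil sheaf $\sV'$ on $X$ whose Frobenius polynomials are the images under $\iota$ of those of $\sV_{\ell_0}$. By Chebotarev's theorem, $\sV'|_U$ is the semisimplification of $\sV_\ell$. As $\sV_\ell$ is pure, it is semisimple on $U_k$ \cite[3.4.1(iii)]{Del80}, so it is isomorphic to $\sV'$ there. The kernel of $\pi_1(U)\to\pi_1(X)$ lies in the geometric fundamental group, so it acts trivially on $\sV_\ell$. The extension has semisimplification $\sV'$ for every choice of $\iota$, and it is pure by \cite[1.8.10]{Del80}.
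\end{proof}

Corollary~\ref{cor:main} follows from Theorem~\ref{thm:main} and this lemma, by taking for $r$ the size of the largest Jordan block at a given prime $\ell_0$.

\medskip

From now on varieties are over $k$. A system on a $k$-variety means a system on some model over a finite field, and the words \emph{constant} and \emph{monodromy} refer to the sheaves over $k$.

\subsection{From loops to surfaces}
Let $K$ be an algebraic closure of $k(\tau)$, and let $\sO\subset K$ be a valuation ring centred at $\tau=0$. It is strictly henselian with residue field $k$. Let $(\sW_\ell)$ be a system on a smooth connected quasi-projective variety $S$.

\begin{definition}\label{def:patch}
Let $T$ be an irreducible normal affine variety, $T_0\subset T$ a non-empty connected closed subset, and $U\subset T$ a dense open subset with a morphism $U\to S$. Let $T^h$ be the henselization of $T$ along $T_0$, and put $U^h=U\times_TT^h$. We call these data a \emph{patch} if a single finite \'etale cover of $U^h$ makes all the $\sW_\ell$ constant.

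An \emph{arc} of the patch is a point of $U(K)$ which extends to an $\sO$-point of $T$ centred in $T_0$. It defines a point of $U^h(K)$. An \emph{admissible path} is a composite of finitely many \'etale paths in $S$, each of which is the image of a path in $U^h$ between two arcs of some patch.
\end{definition}

The scheme $T^h$ is excellent, normal and integral. The case $T=T_0=U$ is allowed. An admissible loop based at $a\in S(K)$ acts on the stalks $\sW_{\ell,a}$ for all $\ell$ at once.

\begin{prop}\label{prop:surface}
Let $\gamma$ be an admissible loop based at $a$. There are an integer $\nu>0$, a normal surface $X$, smooth outside one point $x$, and a system $(\sV_\ell)$ on a resolution of $X$ with the following properties. Each $\sV_\ell$ is constant on each component of the exceptional curve. A stalk of $\sV_\ell$ can be identified with $\sW_{\ell,a}$ so that the local monodromy group at $x$ is topologically generated by $\gamma^\nu$.
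\end{prop}

\begin{proof}
\emph{Step 1: a compactification.} Fix a prime $\ell_0\ne p$, and take a connected finite \'etale cover of $S$ on which a lattice in $\sW_{\ell_0}$ is trivial modulo $2\ell_0$. Applying \cite[Thm.4.1]{dJ96} to this cover, we get an alteration $Y_S\to S$ and a smooth projective compactification $Y$ of $Y_S$ whose boundary is a strict normal crossings divisor. The monodromy of $\sW_{\ell_0}$ along each boundary component is quasi-unipotent and trivial modulo $2\ell_0$, hence tame and unipotent. Let $Y^\circ$ be the complement of those components along which it is non-trivial. By purity of the branch locus, Lemma~\ref{lem:ext} and Drinfeld's theorem, $(\sW_\ell)$ extends to a system on $Y^\circ$. We claim:

\smallskip
$(\dagger)$ \emph{If a $k$-morphism $\Spec k[[s]]\to Y$ sends the generic point to $Y^\circ$, and $\sW_{\ell_0}$ is constant on $\Spec k((s))$, then it sends the closed point to $Y^\circ$.}
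\smallskip

Suppose that the image $y$ of the closed point lies on components $D_1,\dots,D_c$ of $Y\setminus Y^\circ$, with multiplicities $a_i>0$. Let $N_i\neq0$ be the logarithms of the monodromies along the $D_i$ at $y$. Then $\sum a_iN_i=0$. Choose a smooth curve mapping to $Y$, generically to $Y^\circ$, which passes through $y$ with the same multiplicities. Everything is defined over a finite field $\F_{q'}$. The monodromy operator of the curve at $y$ is zero. So by \cite[1.8.4]{Del80} all eigenvalues of a Frobenius element $F$ of its decomposition group have the same weight. But $FN_iF^{-1}=q'^{-1}N_i$, which forces $N_i=0$. This proves $(\dagger)$.

\medskip
\emph{Step 2: chains of curves.} For $y\in Y^\circ(\sO)$ we identify the stalks of $\sW_\ell$ at the generic point and at the closed point of $y$. We say that a family of isomorphisms $\sW_{\ell,y}\to\sW_{\ell,y'}$ is a \emph{chain transport} if it is the parallel transport along a chain of smooth connected curves mapping to $Y^\circ$, on each of which all the $\sW_\ell$ are constant. The chain is required to be the same for all $\ell$.

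Let $T^h$ be a henselization as in Definition~\ref{def:patch}. Let $\tilde T$ be a normal integral scheme, proper over $T^h$, with a morphism to $Y$. Assume that a dense open subset of $\tilde T$ maps to $Y^\circ$ and that all the $\sW_\ell$ are constant on it. The inverse image $\tilde T_0$ of $T_0$ is of finite type over $k$. It is connected, because the pair $(T^h,T_0)$ is henselian, and it meets every non-empty closed subset of $\tilde T$. Through each of its closed points passes a $k[[s]]$-point of $\tilde T$ whose generic point lies in the given open subset. So $\tilde T$ maps to $Y^\circ$ by $(\dagger)$, and the $\sW_\ell$ are constant on $\tilde T$ by normality. Joining points of $\tilde T_0$ by curves, we obtain:

\smallskip
$(\ddagger)$ \emph{For two $\sO$-points of $\tilde T$ centred in $\tilde T_0$, the resulting identification of stalks is a chain transport.}

\medskip
\emph{Step 3: lifting the loop.} Let $b$ be an arc of a patch, and let $Y_b$ be the fibre of $Y_S\to S$ above it. An irreducible component of $Y_b$, with two $K$-points on it, is defined over the function field of a curve. After a finite extension of this field, all the $\sW_\ell$ are constant over its henselization at the centre of $\sO$. Apply Step 2 to the normalized closure of the component over the corresponding henselian trait. It shows that $Y_b(K)\subset Y^\circ(\sO)$, and that the identity of $\sW_{\ell,b}$ is a chain transport between any two $K$-points in the same connected component of $Y_b$.

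Now consider a path from $b$ to $b'$ inside one patch. Let $U_1\to U^h$ be a connected finite \'etale cover which makes all the $\sW_\ell$ constant, and lift the path to a path from $b_1$ to $b_1'$ in $U_1$. Let $Y_S\to S'\to S$ be the Stein factorization. A connected component of $Y_b$ is a point $s\in S'(K)$ above $b$. As $S$ is normal, $S'\to S$ is universally open \cite[14.4.4]{EGA4}. So $(s,b_1)$ lies on an irreducible component of $S'\times_SU_1$ which dominates $U_1$. Choose an integral closed subscheme $\tilde U\subset Y_S\times_SU_1$ mapping onto this component. It has a $K$-point above $(s,b_1)$ and a $K$-point above $b_1'$. Let $T_1$ be the normalization of $T^h$ in $U_1$, and let $\tilde T$ be the normalization of the closure of $\tilde U$ in $Y\times T_1$. By $(\ddagger)$, transport along the path is a chain transport between these two points.

Thus, for every $y\in Y_a(K)$, the action of $\gamma$ is a chain transport from $y$ to some point of $Y_a(K)$. Since $Y_a$ has finitely many connected components, some power $\gamma^\nu$ is a chain transport from a point to itself.

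\medskip
\emph{Step 4: contraction.} By $(\dagger)$ we may take the curves of this closed chain to be projective. We omit those on which the two marked points coincide, and we insert three copies of $\P^1$ with constant maps to $Y^\circ$. Gluing gives a cycle $E$ of smooth curves meeting in nodes, and a morphism $E\to Y^\circ$. The monodromy group of $\sW_\ell$ on $E$ is topologically generated by $\gamma^\nu$.

Embed $E$ in $Y\times\P^j$ for some $j\geq 3$. It has embedding dimension two at finitely many points, and one elsewhere. By Bertini's theorem for hypersurfaces containing a subscheme \cite[Thm.7]{KA79}, it lies on a smooth connected projective surface in $Y\times\P^j$. Blow up smooth points of $E$ until its strict transform has negative definite intersection matrix. Over $k=\bar\F_p$ such a curve can be contracted to a point $x$ of a normal projective surface \cite[Thm.2.9]{Art62}. Let $\tilde X$ be the inverse image of $Y^\circ$ in the blown up surface, $X$ its image under the contraction, and $\sV_\ell$ the pullback of $\sW_\ell$ to $\tilde X$. The fundamental group of the punctured henselization of $X$ at $x$ maps onto $\pi_1(\tilde X\times_XX^h_x)=\pi_1(E)$. This proves the proposition.
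\end{proof}

\subsection{The Frobenius path}\label{ss:path}
Let $e\ge2$ be prime to $p$. Let $\sD_{N,e}$ be the variety of polynomials of degree $e$ in $N$ variables whose leading form has no critical point other than the origin. For $\Phi\in\sD_{N,e}$ put
\[H(\Phi)=H^N_c(\A^N,\sL(\Phi))=H^N(\A^N,\sL(\Phi)).\]
By \cite[8.4, 8.5]{Del74} and \cite[3.7.2, 3.7.3]{Del80}, the other cohomology groups vanish, and the $H(\Phi)$ are the stalks of a system on $\sD_{N,e}$ of rank $(e-1)^N$ and weight $N$.

Let $\Phi,\Phi'$ be two families over a base $B$, and let $\pi$ be a universal homeomorphism of $\A^N_B$ over $B$. An identity $\Phi\circ\pi-\Phi'=u^p-u$ gives an isomorphism of sheaves $H(\Phi)\to H(\Phi')$ on $B$. For example, let $\Phi^{(p)}$ be obtained by raising the coefficients of $\Phi$ to the $p$-th power. The identity $\Phi^{(p)}(x^p)=\Phi(x)^p$ gives
\[\Fr^*:H(\Phi^{(p)})\longrightarrow H(\Phi).\]
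If $\Phi$ is defined over $\F_q$, the composite of $\log_pq$ such maps is the geometric Frobenius of $H(\Phi)$.

We write $h=\sum x_i^{Q+1}$ in any set of variables, and we use coordinates $x=(a,b)$ on $\A^n\times\A^n$.

\begin{prop}\label{prop:path}
Let $R$ be $k$ or $k[\tau^{\pm1}]$. Let $G=h+L\in R[a]$ with $p\cdot\deg L\le Q$. There are three families $\Psi:B\times\Spec R\to\sD_{2n,Q+1}$ which successively join
\[G^{(p)}(a)+h(b)\qquad\text{to}\qquad G(a)+h(b).\]
In each of them $B$ is smooth, affine and connected, the leading form of $\Psi$ depends only on the point of $B$, and $H(\Psi)$ is a pullback from $\Spec R$. The resulting transport
\[H(G^{(p)})\otimes H(h)\longrightarrow H(G)\otimes H(h)\]
is $\Fr^*\otimes(\Fr^*)^{-1}$.
\end{prop}

\begin{proof}
Put $\langle x,y\rangle=\sum x_iy_i^Q$. For $g\in GL_{2n}$ with columns $g_i$, we have $h(gx)=\sum\langle g_i,g_j\rangle x_ix_j^Q$. Let $B\subset GL_{2n}$ be defined by $\langle g_i,g_j\rangle=0$ for $i\le n<j$. The last $n$ columns of $g\in B$ can be any vectors with invertible Gram matrix. The first $n$ columns then form a basis of their left orthogonal. So $B$ is smooth and connected. It contains $1$, and also the involution $w$ which exchanges $a$ and $b$.

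For $g\in B$ write
\[h(gx)=h_1(a)+\sum c_{ij}b_ia_j^Q+h_2(b).\]
The forms $h_1$ and $h_2$ have invertible matrices, so their only critical point is the origin. Put $\pi_g(a,b)=g^{(p)}(a,b^p)$ and $u_g=\sum c_{ij}b_ia_j^{Q/p}+h_2(b)$. Then $h\circ\pi_g=h_1^{(p)}(a)+u_g^p$. Regard $L^{(p)}$ as a function on $\A^{2n}$ through the first $n$ coordinates. Our first family is
\[\Psi_g=h_1^{(p)}(a)+u_g+L^{(p)}\circ\pi_g.\]
Its leading form is $h_1^{(p)}(a)+h_2(b)$, because $1+Q/p$ and $p\cdot\deg L$ are at most $Q$. So $\Psi_g\in\sD_{2n,Q+1}$. We have $\Psi_1=G^{(p)}(a)+h(b)$ and $\Psi_1\circ\pi_g-\Psi_g=u_g^p-u_g$. This gives an isomorphism of sheaves $\vartheta_g:H(\Psi_1)\to H(\Psi_g)$ on $B\times\Spec R$, with $\vartheta_1=1\otimes\Fr^*$. Transport from $g=1$ to $g=w$ is $\vartheta_w\vartheta_1^{-1}$, and $\Psi_w=h+L(b)^p$.

The second family is $h+(cL(b))^p+(1-c)L(b)$, where $c$ goes from $1$ to $0$ in $\A^1$. It differs from $h+L(b)$ by $(cL)^p-cL$. The third family is $(h+L(a))\circ g$, where $g$ goes from $w$ to $1$ in $GL_{2n}$. The composite of $\vartheta_w$ with the transports in these two families is induced by $(a,b)\mapsto(a^p,b)$, with $u=G(a)$. So it equals $\Fr^*\otimes1$.
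\end{proof}

A power of the Frobenius $F_h$ of $H(h)$, in $n$ variables, is a scalar. Indeed, in one variable $H(h)$ is the sum of the non-trivial characters of $\mu_{Q+1}$, each occurring once, and the corresponding Gauss sums over $\F_{Q^2}$ equal $\pm Q$. Thus $q^{-n/2}F_h$ has finite order, bounded independently of $\ell$.

To prove Theorem~\ref{thm:frob}, take $R=k$ and apply Proposition~\ref{prop:path} $\log_pq$ times. The varieties $B$ are patches with $T=T_0=U=B$. We get an admissible loop in $\sD_{2n,Q+1}$ which acts on $H(G)\otimes H(h)$ as $F\otimes F_h^{-1}$. Proposition~\ref{prop:surface}, applied to a suitable power of this loop, gives the theorem.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

In this section $p$ is odd. We use the system $H(\Phi/t)$ on $S=\sD_{N,e}\times\G_m$, where $t$ is the coordinate on $\G_m$.

\subsection{Stationary phase}
A \emph{degeneration} consists of a pair $(T,T_0)$ as in Definition~\ref{def:patch}, a family $\Phi:T\to\sD_{N,e}$, and a non-zero function $t$ on $T$ which vanishes on $T_0$. We take $U=\{t\ne0\}$. All patches below are degenerations, and consecutive patches share an arc on which both $\Phi$ and $t$ agree. The function $t$ maps $U^h$ to the punctured henselization $\Delta$ of $\A^1$ at $0$.

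The partial derivatives of $\Phi$ generate an ideal $J$. It defines a complete intersection $\Crit(\Phi)\subset\A^N_T$, finite and flat over $T$. The first part of the next lemma is a form of Laumon's stationary phase principle \cite{Lau87} with parameters. The second part rests on Tougeron's implicit function theorem \cite{Tou68}.

\begin{lem}\label{lem:phase}
To each open and closed $C\subset\Crit(\Phi)$ is attached a lisse sheaf $H_C(\Phi/t)$ on $U^h$, with the following properties.
\begin{enumerate}
\item[(1)] A partition $\Crit(\Phi)=\coprod C_j$ gives $H(\Phi/t)=\bigoplus H_{C_j}(\Phi/t)$. This decomposition is compatible with pullback of degenerations and with the K\"unneth isomorphism. It is preserved by any automorphism of $\A^N_T$ over $T$ which is the identity above $T_0$ and is equipped with a lift to $\sL(\Phi/t)$.
\item[(2)] Let $P:T\to\sD_{N,e'}$ satisfy $P-\Phi\in J^3$ near $C$. Then $C$ is open and closed in $\Crit(P)$, and there is a canonical isomorphism $H_C(\Phi/t)\cong H_C(P/t)$, compatible with pullback.
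\end{enumerate}
\end{lem}

\begin{proof}
We work with coefficients $\Z_\ell[\zeta]/\ell^i$ and pass to the limit.

We begin with a vanishing statement. Let $g$ be a function on an affine $k$-scheme $B$. Let $\sK$ be the derived direct image of $\sL(u/g)$ from $\A^1_u\times B[1/g]$ to $\A^1_u\times B$. Then $\sK$ vanishes along $g=0$. To see this, pull back $\sK$ to $\A^1_c\times\A^1_u\times B$ by the two smooth maps given by $u$ and by $u+cg$. By smooth base change the two pullbacks differ by the factor $\sL(c)$. The maps agree along $g=0$. So a stalk of $\sK$ there, viewed as a constant complex on $\A^1_c$, is isomorphic to its twist by $\sL(c)$. Hence it is zero.

(1) Let $T^+$ be the normalization of $T^h$ in an algebraic closure of its function field, and let $T_0^+$ and $U^+$ be the inverse images of $T_0$ and $U$. Let $\sK$ now be the derived direct image of $\sL(\Phi/t)$ from $\A^N\times U^+$ to $\P^N\times T^+$. It vanishes at the non-critical points of $\A^N\times T_0^+$, by smooth base change along $u=\Phi$, with $g=t$. It also vanishes along the hyperplane at infinity. Indeed, on $\A^{N+1}\setminus\{0\}$ with coordinates $(x,z)$, put $u=z^e\Phi(x/z)$. The map $(u,z)$ is smooth along $z=0$, and we take $g=tz^e$.

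Let $\mathfrak X_C$ be the henselization of $\A^N_T$ along $C\times_TT_0$. A henselian affine pair and its closed subscheme have the same cohomology with torsion coefficients \cite{Gab94}. Together with proper base change, this shows that restriction is an isomorphism
\[H^N\big(\A^N\times U^+,\sL(\Phi/t)\big)\xrightarrow{\ \sim\ }\bigoplus_jH^N\big(\mathfrak X_{C_j}\times_{T^h}U^+,\sL(\Phi/t)\big),\]
as both sides equal $H^N(\P^N\times T_0^+,\sK)$. The scheme $U^+$ is irreducible with strictly henselian local rings, so constant sheaves on it have no higher cohomology. Therefore the left side is the generic stalk of $H(\Phi/t)$. The summands on the right are Galois stable, and they define the sheaves $H_{C_j}(\Phi/t)$. A morphism of degenerations lifts to the schemes $T^+$, so all the compatibilities follow from the naturality of restriction.

(2) The first claim follows from Nakayama's lemma. On $\mathfrak X_C$ write $P-\Phi={}^t\nabla\Phi\cdot\beta\cdot\nabla\Phi$, where the matrix $\beta$ has entries in $J$. Choose a polynomial matrix $\Omega$ with
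\[\Phi(x+y)=\Phi(x)+{}^ty\cdot\nabla\Phi(x)+{}^ty\cdot\Omega(x,y)\cdot y.\]
By Hensel's lemma there is a unique matrix $\alpha$ with entries in $J$ such that $\alpha+{}^t\alpha\,\Omega(x,\alpha\nabla\Phi)\,\alpha=\beta$. The map $x\mapsto x+\alpha\nabla\Phi$ is the identity modulo $J^2$. It is therefore an automorphism of $\mathfrak X_C$, and it pulls $\Phi$ back to $P$. This gives the isomorphism.

Two choices of $(\beta,\Omega)$ can be interpolated linearly over the pair $(T\times\A^1,T_0\times\A^1)$. The construction then gives an isomorphism between two lisse sheaves pulled back from $U^h$. The projection to $U^h$ has a section and connected source, so it is surjective on fundamental groups, and the isomorphism descends to $U^h$. Hence it does not depend on the choices.
\end{proof}

Suppose that $C$ is a section consisting of non-degenerate critical points of $P$. We may then take for $\Phi$ the Taylor polynomial of $P$ of order two along $C$. So $H_C(P/t)$ is canonically a pullback of the rank one system on $\sD_{N,2}\times\G_m$. By completing the square, this system is the product of the Artin--Schreier sheaf of the critical value, a quadratic character, and a constant sheaf given by a quadratic Gauss sum. In particular, its monodromy has order dividing $2p$. We call such a summand a \emph{Morse line}.

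\subsection{Putting several singularities into one polynomial}
A \emph{local datum} over $(T,T_0,t)$ is a finite family of patches $\Phi_j:T\to\sD_{N,e}$, together with open and closed subschemes $C_j\subset\Crit(\Phi_j)$ which are pairwise disjoint in $\A^N_T$. We do not distinguish a datum from one obtained by subdividing the $C_j$. Its sheaf is $\bigoplus H_{C_j}(\Phi_j/t)$. A \emph{loop of local data} is a cyclic sequence of paths between arcs, each taken in the base $U^h$ of a local datum, such that consecutive data agree over the common arc. It acts on the stalk $W$ of the sheaf at the base arc.

\begin{lem}\label{lem:glue}
Let $\gamma$ be a loop of local data. For some $e'$ there is an admissible loop in $\sD_{N,e'}\times\G_m$ which acts on its stalk as $\gamma\oplus\gamma'$ on $W\oplus W'$, where $\gamma'$ has finite order bounded independently of $\ell$.
\end{lem}

\begin{proof}
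Consider one of the local data. Let $C'\subset\A^N_T$ be the subscheme supported on $C=\coprod C_j$ which is defined near $C_j$ by the cube of the Jacobian ideal of $\Phi_j$. It is finite and flat over $T$. Choose $e'$ prime to $p$ so large that, in every geometric fibre, a polynomial of degree less than $e'$ can be prescribed arbitrarily on $C'$ and to second order at any one further point. We use the same $e'$ for all the data in the loop.

The polynomials $P=\sum x_i^{e'}+(\text{lower terms})$ which agree with the $\Phi_j$ on $C'$ form an affine space bundle over $T$. Let $T'$ be the open subset where all critical points of $P$ outside $C$ are non-degenerate. Having a degenerate critical point at a given point outside $C$ is a condition of codimension $N+1$, so $T'$ meets every fibre. We replace $T'$ by an affine torsor under a vector bundle on it \cite[Lemme 1.5]{Jou73}. Then $T'\to T$ is smooth and surjective with geometrically connected fibres. So the inverse image $T_0'$ of $T_0$ is connected, and arcs lift to $T'$. By Lemma~\ref{lem:phase}, $H(P/t)$ is the sum of the sheaf of the datum and of a sheaf which becomes a sum of Morse lines on a finite \'etale cover. Hence $T'$ is a patch.

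The map $\pi_1(U'^h)\to\pi_1(U^h)$ is surjective. Indeed, let $T_1$ be the normalization of $T^h$ in a connected finite \'etale cover of $U^h$. The scheme $T_1\times_{T^h}T'^h$ is normal and finite over $T'^h$, and its fibre over $T'_0$ is connected. So it is irreducible. Thus paths lift, with any prescribed lifts of their ends.

At each arc where two data meet, choose one polynomial $P$ over $\sO$ as above, and use it for both. Lifting the paths gives an admissible loop. It acts as $\gamma$ on $W$, because the isomorphisms of Lemma~\ref{lem:phase}(2) are canonical. It permutes the remaining Morse lines. A power of the loop which preserves each of these lines acts on it through a loop in $\sD_{N,2}\times\G_m$, hence by a $2p$-th root of unity.
\end{proof}

\subsection{Three loops}\label{ss:three}
Let $f\in\F_q[a_1,\dots,a_n]$ be an equation of $Z$. As $p\nmid d$, we have $f\in\sD_{n,d}$. Choose $\kappa>d$ such that all monomials of degree $\kappa$ lie in the cube of the Jacobian ideal of $f$. Choose a power $Q\ge p(\kappa+2)$ of $p$, and put $e=Q+1$. Let
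\[G=h+L,\qquad L=f+(\text{terms of degrees }\kappa,\ \kappa+1,\ \kappa+2).\]
The added terms can have any $2$-jet at a given point $a\ne0$. So we can choose them such that all critical points of $G$ other than $0$ are non-degenerate. We enlarge $\F_q$ so that $G$ and its critical points are defined over it. This does not change the sizes of the Jordan blocks of Frobenius.

By Lemma~\ref{lem:phase} we have on $\Delta$
\[H(G/t)=M\oplus M',\qquad M=H(f/t),\]
where $M'$ is a sum of Morse lines. This decomposition is canonical, so it respects the action of the decomposition group at $t=0$ over $\F_q$. A Frobenius element acts on each Morse line by $q^{n/2}$ times a root of unity.

Since $f$ is homogeneous, $M$ becomes constant on the cover $t^{1/d}$. Inertia acts on it through the action of $\mu_d$ on $H(f)$ by scaling. The invariants are
\begin{equation}\label{eq:prim}
M^0=H(f)^{\mu_d}=H^{n-2}_{\rm prim}(Z_k,\bar\Q_\ell)(-1).
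\end{equation}
Indeed, blowing up the vertex of $\A^n/\mu_d$ gives the line bundle $\sO_{\P^{n-1}}(-d)$, on whose fibres $f$ is linear. The compactly supported cohomology of $\sL(f)$ on this bundle is $H^{*-2}(Z_k)(-1)$. Restriction to the zero section is the Gysin map, which is onto in positive degrees. So $H(f)^{\mu_d}$ is the kernel of the Gysin map to $H^n(\P^{n-1}_k)$.

\medskip

Put $\Gamma=G(a)+h(b)\in\sD_{2n,e}$. Our base arc is $(\Gamma,t=\tau^e)$, and its stalk is
\[\bM=(M\oplus M')\otimes H(h).\]
We call an admissible loop at this arc \emph{neutral} if its image in $\pi_1(\Delta)$ acts trivially on $H(\Gamma/t)$ and on all characters of order dividing $2p$. Every such loop has a neutral power.

\begin{lem}\label{lem:three}
There are neutral loops which act on $\bM$ as $\zeta$, as $\theta\otimes1$ and as $\varphi\otimes1$, where $\theta$ and $\varphi$ commute, preserve $M$ and $M'$, and have the following properties.
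\begin{enumerate}
\item[(1)] The operator $\theta$ acts on $M$ as a generator of $\mu_d$.
\item[(2)] The operator $\varphi$ is the identity on $M'$. On $M^0$ it is $(q^{-n/2}F)^\nu$, where $F$ is Frobenius and $\nu>0$ is even and independent of $\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
For the first two loops we take $T=B\times\A^1_t$ and $T_0=B\times\{0\}$. The map $\pi_1(U^h)\to\pi_1(T^h)=\pi_1(B)$ is surjective, and the base point of $B$ gives a section of $U^h\to\Delta$. So $\pi_1(U^h)$ maps onto $\pi_1(B)\times\pi_1(\Delta)$.

For $B=\A^1_c$ and $\Phi=\Gamma+ct$, the sheaf is $H(\Gamma/t)\otimes\sL(c)$. This gives $\zeta$. For $B=\G_m$ with coordinate $c$, and $\Phi=cG(a)+h(b)$, the sheaf is $H(cG/t)\otimes H(h/t)$. Its first factor is the pullback of $H(G/t)$ by $t/c:U^h\to\Delta$. Take a loop which is trivial in $\pi_1(\Delta)$ and generates the group of the cover $c^{1/d}$. It acts as $\theta\otimes1$, where $\theta$ is an element of inertia satisfying (1).

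For the third loop put $G_\tau(a)=\tau^{-e}G(\tau a)$ and $\Gamma_\tau=G_\tau(a)+h(b)$, so that $H(\Gamma_\tau)=H(\Gamma/\tau^e)$. The polynomial $G_\tau$ has leading form $h$ and coefficients in $\F_q[\tau^{\pm1}]$. Apply Proposition~\ref{prop:path} $\log_pq$ times, with $R=k[\tau^{\pm1}]$. We get families $\Psi$ joining $\Gamma_{\tau^q}$ to $\Gamma_\tau$. For a large integer $A\geq q$, each
\[\Phi(x)=\tau^{Ae}\Psi(\tau^{-A}x),\qquad t=\tau^{Ae},\]
is a degeneration over $T=B\times\A^1_\tau$ with $T_0=B\times\{0\}$. Scaling $x$ by $\tau^A$ identifies $H(\Phi/t)$ with $H(\Psi)$, which is isomorphic to the pullback of $H(\Gamma_\tau)$. So these degenerations are patches.

We close up the path in the degeneration
\[T=\A^2_{\delta,\sigma},\quad T_0=\{\sigma=0\},\quad\Phi(x)=\delta^e\Gamma(x/\delta),\quad t=(\delta\sigma)^e.\]
Scaling $x$ by $\delta\sigma$ identifies its sheaf with $H(\Gamma_\sigma)$, so it is a patch. The base arc is $(\delta,\sigma)=(1,\tau)$. The two ends of the previous path are $(\tau^{A-q},\tau^q)$ and $(\tau^{A-1},\tau)$, and the two scalings agree there. Join the base arc to the first end, and the second end to the base arc.

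On $H(G_\tau)$ the resulting loop acts by the Frobenius correspondence $H(G_{\tau^q})\to H(G_\tau)$, composed with paths in the punctured henselian $\sigma$-line. This is the action of a geometric Frobenius element $F$ of the decomposition group. So the loop acts on $\bM$ as $F\otimes F_h^{-1}$. Inertia acts through a finite quotient which does not depend on $\ell$. Hence a sufficiently divisible power of the loop is neutral and acts as $\varphi\otimes1$, where $\varphi=(q^{-n/2}F)^\nu$ commutes with inertia and is trivial on $M'$.
\end{proof}

\subsection{A loop which averages}
Fix $s\ge1$, put $m=Q^{2s}$, and consider
\[\Xi_c=\sum_{i=1}^s\big(u_i^Qv_i+u_iv_i^Q-c\,u_iv_i\big)\in\sD_{2s,e},\]
over $T=\A^2_{c,t}$ with $T_0=\{t=0\}$. The critical points of $\Xi_1$ are the points $w_1,\dots,w_m$ of $\F_Q^{2s}$, and they are non-degenerate. At the arc $(c,t)=(1,\tau^e)$, the stalk of $H(\Xi_c/t)$ is thus a sum of $m$ Morse lines. Let $\epsilon_1,\dots,\epsilon_m$ be the corresponding projectors.

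\begin{lem}\label{lem:mix}
This degeneration is a patch. It contains a loop $\eta$, trivial in $\pi_1(\Delta)$, such that the projector $\epsilon=\eta\epsilon_1\eta^{-1}$ satisfies $\epsilon\epsilon_j\epsilon=\epsilon/m$ for all $j$ and all $\ell$.
\end{lem}

\begin{proof}
Let $\sA$ be the scheme over $U$ defined by $(\alpha^Q-c\alpha)^Q+t^{Q-1}\alpha=0$. It is a finite \'etale scheme of $\F_Q$-vector spaces of dimension two. Suppose first that $s=1$. The function $\Xi_c/t$ is additive in $u$, and its Artin--Schreier sheaf on the $u$-line is trivial exactly when $v\in\sA$. Integrating over $u$ shows that $H(\Xi_c/t)$ is the permutation sheaf of $\sA$, twisted by $(-1)$. By the K\"unneth formula we have a patch for every $s$.

Still for $s=1$, let $\alpha\in\sA$. Put $y_\alpha=-(\alpha^Q-c\alpha)/t$, so that $y_\alpha^Q=\alpha/t$, and put $b_\alpha(v)=\sum_{p^i<Q}(y_\alpha v)^{p^i}$. Then $\Xi_c(\alpha,v)/t=b_\alpha(v)^p-b_\alpha(v)$. So the translations by $\sA^2$ lift to the cover $z^p-z=\Xi_c/t$, by
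\[(u,v,z)\mapsto(u+\alpha,v,z+b_\alpha(v)),\qquad(u,v,z)\mapsto(u,v+\beta,z+b_\beta(u)).\]
The commutator of these two lifts is $\pm(b_\alpha(\beta)-b_\beta(\alpha))\in\F_p$. For $\alpha\ne0$ this is a polynomial in $\beta$ of degree $Q^2/p$, so it does not vanish on all of $\sA$. It follows, for every $s$, that a lift $\tilde g$ of a non-zero translation $g\in\sA^{2s}$ is conjugate on $H(\Xi_c/t)$ to $\zeta\tilde g$. So it has trace zero.

At the base arc, reduction modulo the maximal ideal of $\sO$ maps $\sA$ onto $\F_Q$. Its kernel $\sA_0$ is an $\F_Q$-line, stable under $\pi_1(\Delta)$. By Lemma~\ref{lem:phase}(1), the lifts of the translations in $\sA_0^{2s}$ preserve each Morse line. They act on the $j$-th line by a character $\chi_j$. The vanishing of traces shows that $\chi_1,\dots,\chi_m$ are distinct, so
\[\epsilon_j=\frac1m\sum_{g\in\sA_0^{2s}}\chi_j(\tilde g)^{-1}\tilde g.\]

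Along $c=0$, the non-zero elements of $\sA$ satisfy $\alpha^{Q^2-1}=-t^{Q-1}$. Inertia there acts by the scalars $\mu_{Q+1}$, and preserves no $\F_Q$-line. So some loop $\eta$ at the base arc satisfies $\eta\sA_0\cap\sA_0=0$. After composing it with a loop in the copy of $\Delta$ at $c=1$, we may assume that it is trivial in $\pi_1(\Delta)$. The projector $\epsilon$ is given by a sum of the same shape over $(\eta\sA_0)^{2s}$. In the product of the two sums, only the term in which both translations are zero has non-zero trace. Hence $\operatorname{tr}(\epsilon\epsilon_j)=1/m$. As $\epsilon$ has rank one, this is the claim.
\end{proof}

\subsection{End of the proof}
By \eqref{eq:prim} and \cite{Del74}, the characteristic polynomial of $\varphi$ on $M^0$ has rational coefficients and is independent of $\ell$. Choose a polynomial $\Pi_0\in\Z[z]$ with simple roots which vanishes at $1$, at the eigenvalues of $\varphi$ on $M^0$, and at their inverses. Put $\Pi=\Pi_0^r$. On $M^0$, the operators $\Pi(\varphi)$ and $\Pi(\varphi^{-1})$ are nilpotent. Each of them vanishes if and only if
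\begin{equation}\label{eq:jordan}
\text{all Jordan blocks of Frobenius on $H^{n-2}(Z_k,\bar\Q_\ell)$ have size at most $r$.}
\end{equation}

Since $\Pi(1)=0$, we can write $\Pi$ as a sum of differences $z^i-z^j$. Replace each sign $-1$ by $\zeta+\dots+\zeta^{p-1}$. This expands $\Pi(\varphi)(1+\theta+\dots+\theta^{d-1})$ as a sum of monomials in $\zeta,\varphi,\theta$, and the number of monomials is divisible by $p$. Adding copies of $1+\zeta+\dots+\zeta^{p-1}=0$, we make this number equal to $m=Q^{2s}$ for some $s$. Call the monomials $D_1,\dots,D_m$. Their list does not depend on $\ell$. As operators on $\bM$,
\[\Theta:=\frac1m\sum_jD_j=\frac{\Pi(\varphi)}m\sum_{i=0}^{d-1}\theta^i,\qquad
\Theta':=\frac1m\sum_jD_j^{-1}=\frac{\Pi(\varphi^{-1})}m\sum_{i=0}^{d-1}\theta^{-i}.\]
Both vanish on $M'\otimes H(h)$, because $\Pi(1)=0$. On $M\otimes H(h)$ the sums over $i$ are $d$ times the projector onto $M^0\otimes H(h)$. So $\Theta$ and $\Theta'$ are commuting nilpotent operators, and each of them is zero if and only if \eqref{eq:jordan} holds.

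\medskip

We now use local data on $\A^{2n}\times\A^{2s}$. The base arc is given by $\Gamma+\Xi_1$, with all its critical points, and $t=\tau^e$. Its stalk is $W=\bM\otimes H(\Xi_1/t)$. Let $\lambda$ be one of the loops of Lemma~\ref{lem:three}, and fix $j$. To each patch $\Phi$ occurring in $\lambda$ we attach the local datum
\[\big(\Phi+\Xi_1,\ \Crit(\Phi)\times\{w_j\}\big),\qquad\big(\Gamma+\Xi_1,\ \Crit(\Gamma)\times\{w_i\}\big)\quad(i\ne j).\]
Since $\lambda$ is neutral, the resulting loop of local data acts on $W$ as $\lambda\otimes\epsilon_j+1\otimes(1-\epsilon_j)$. The datum $\Gamma+\Xi_c$, with all its critical points, gives a loop which acts as $1\otimes\eta$. Write $\epsilon$ also for $1\otimes\epsilon$. Composing these loops, we obtain loops of local data which act as
\[D=\sum_jD_j\otimes\epsilon_j,\qquad\rho=1+(\zeta-1)\epsilon,\qquad\omega=\rho\cdot D\rho D^{-1}.\]

\begin{lem}\label{lem:test}
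The operator $\omega^p$ is unipotent. It is the identity if and only if \eqref{eq:jordan} holds.
\end{lem}

\begin{proof}
Put $\epsilon'=D\epsilon D^{-1}$. By Lemma~\ref{lem:mix}, we have $\epsilon D\epsilon=\Theta\otimes\epsilon$ and $\epsilon D^{-1}\epsilon=\Theta'\otimes\epsilon$. If $\Theta=\Theta'=0$, then $\epsilon\epsilon'=\epsilon'\epsilon=0$. So $\rho$ and $D\rho D^{-1}$ commute, and $\omega^p=1$.

In general, let $v$ span the image of $\epsilon$ in $H(\Xi_1/t)$, and consider the map
\[\bM\oplus\bM\to W,\qquad(y,y')\mapsto y\otimes v+D(y'\otimes v).\]
Applying $\epsilon$ and $\epsilon'$ to an element of its kernel gives $y+\Theta y'=0=\Theta'y+y'$. As $\Theta\Theta'$ is nilpotent, the map is injective. Its image is $\epsilon W+\epsilon'W$. The operator $\omega$ is trivial on the quotient of $W$ by this image. On the image it has the matrix
\[\begin{pmatrix}\zeta&(\zeta-1)\Theta\\0&1\end{pmatrix}
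\begin{pmatrix}1&0\\(\zeta-1)\Theta'&\zeta\end{pmatrix}
=\zeta+(\zeta-1)\begin{pmatrix}(\zeta-1)\Theta\Theta'&\zeta\Theta\\\Theta'&0\end{pmatrix}.\]
The last matrix has commuting nilpotent entries, so it is nilpotent. Hence $\omega^p$ is unipotent. If \eqref{eq:jordan} fails, this matrix is non-zero. Then $\omega$ is not semisimple, and $\omega^p\ne1$.
\end{proof}

By Lemma~\ref{lem:glue} there are an integer $\mu>0$ and an admissible loop which, for every $\ell$, acts as $\omega^{p\mu}\oplus1$ on $W\oplus W'$. Apply Proposition~\ref{prop:surface} to this loop, and descend the surface and the system to a finite field. The local monodromy group of $\sV_\ell$ at $x$ is topologically generated by a positive power of $\omega^p\oplus1$. By Lemma~\ref{lem:test} it is unipotent, and it is trivial if and only if \eqref{eq:jordan} holds. This proves Theorem~\ref{thm:main}.\qed

\section{Remarks and Comments}\label{sec:comments}

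\subsection{Comparison with Hodge theory}
Consider a polarized variation of Hodge structure on a resolution of a normal complex surface, with trivial monodromy on each component of the exceptional curve. Its Hodge metric is flat along that curve. So its local monodromy group is unitary, and it is finite if the variation is integral. Theorem~\ref{thm:frob} shows how different characteristic $p$ is. There the local monodromy group is infinite as soon as one eigenvalue of $q^{-n/2}F$ is not a root of unity, and it acts semisimply exactly when $F$ does.

\subsection{An extension criterion for a single prime}
Drinfeld's theorem provides companions on a resolution of a normal surface. One might hope to descend them by the analogue of a consequence of unitarity: a pure lisse $\bar\Q_\ell$-sheaf on the resolution, with unipotent geometric monodromy on the exceptional curve, is geometrically constant on that curve. By Theorem~\ref{thm:main} with $r=1$, this criterion for a given $\ell$ would prove that Frobenius is semisimple on the $\ell$-adic cohomology of every smooth hypersurface with $p\nmid2d$.

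\subsection{Other varieties}
The hypersurface enters only in Section~\ref{ss:three}, where its primitive cohomology is found in the vanishing cycles of an isolated critical point with finite monodromy. We do not know such a description for an arbitrary smooth projective variety, and we do not know whether Theorem~\ref{thm:main} holds in that generality. We also do not know whether (C) for normal varieties implies the independence of $\ell$ statements of \cite{vDdB20}.

\end{document}
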